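\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Kp}{\mathsf{K}^{+}}
\newcommand{\hK}{\hat K}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Ax}{\mathrm{Ax}}

\begin{document}
\title{Complete Term-Modal Logics for\\ First-Order Definable Frame Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Epistemic logics are commonly specified by first-order conditions on frames. For term-modal logic with constant domains and non-rigid terms, Liberman, Achen and Rendsvig stated a Canonical Class Theorem, meant to turn formulas that characterize such conditions into complete axiom systems. Sawasaki has shown that their base system is incomplete. Even over a complete base, characterizing formulas need not give completeness.

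This paper repairs the base system and proves a frame completeness theorem for \emph{every} first-order definable class of frames. The axioms are computed from the frame conditions, and no new rules or operators are used.

The paper also shows that infinitely many schemata are needed in general. A Geach schema either has one of three simple forms and is complete as it stands, or the logic of its frames is not finitely axiomatizable, even by schemata with quantifier blocks of arbitrary length. The same negative result holds for the frames of $\mathsf{S4.2}$, already in ordinary quantified modal logic with constant domains.
\end{abstract}

\section{Introduction}

Assumptions about knowledge and belief are usually made by constraining accessibility relations, for instance to be transitive, Euclidean or convergent. To reason under such assumptions, one needs an axiom system that is complete for the frames satisfying them. In \emph{term-modal logic}, where the operators $K_t$ are indexed by first-order terms, the assumptions may also quantify over agents.

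Liberman, Achen and Rendsvig \cite{LAR} base a framework for epistemic planning on such a logic. Their main theorem, the Canonical Class Theorem, says that each normal term-modal logic is strongly complete for its canonical models. They conclude that axioms characterizing frame conditions yield completeness for the corresponding frames. There are two obstacles. First, Sawasaki \cite{Saw} showed that their system does not prove the validity $x=c\to(P(x)\to P(c))$, so the theorem fails as stated. This is easily repaired. Second, a canonical model need not be based on a frame for its logic. Already in quantified modal logic with the Barcan Formula, the axioms for convergence and density give incomplete systems \cite{SS,Cre95,Gas}.

The first main contribution of this paper is a passage from canonical models to arbitrary first-order definable frame classes. Theorem~\ref{thm:main} gives a sound and strongly complete Hilbert system for each such class, with equality, non-rigid constants and non-rigid function symbols.

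These systems have infinitely many schemata. The second main contribution is a proof that this cannot be avoided. Theorem~\ref{thm:geach} determines exactly which Geach schemata give complete logics, and shows that in every other case no finite set of schemata suffices. Theorem~\ref{thm:s42} shows the same for the frames of $\mathsf{S4.2}$. Both lower bounds are proved using Theorem~\ref{thm:main}.

Section~\ref{sec:ex} introduces an example and Section~\ref{sec:lang} fixes syntax and semantics. Section~\ref{sec:meta} gives the axiom systems and results. Section~\ref{sec:rel} discusses earlier work and Section~\ref{sec:fin} lists open questions. The proofs are collected in Appendix~\ref{app}.

\section{A Running Example}\label{sec:ex}

A relation is \emph{convergent} if any two successors of a world have a common successor. Reflexive, transitive and convergent relations are those of $\mathsf{S4.2}$, a standard logic of knowledge \cite{Sta}. Let agent $x$ have such a relation, and read $\mathsf C(z)$ as ``the box has color $z$''. Then
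\begin{equation}\label{eq:ex}
\hK_xp\wedge\hK_xq\wedge K_xK_x\exists z\,\mathsf C(z)\ \to\ \exists z\big(\hK_x(p\wedge\hK_x\mathsf C(z))\wedge\hK_x(q\wedge\hK_x\mathsf C(z))\big)
\end{equation}
holds, where $\hK_x$ abbreviates $\neg K_x\neg$. Indeed, a $p$-successor and a $q$-successor have a common successor, and the color of the box there serves as $z$.

Here one witness is shared by two routes to the same world. In more complex validities, witnesses are chosen alternately at different worlds, each depending on the previous ones. The axioms below record such sequences of choices. The lower bounds show that their length cannot be bounded.

\section{Language and State Representation}\label{sec:lang}

We follow \cite{LAR}. There are two sorts, agents and objects, each with countably infinitely many variables. A signature is a countable set of sorted relation and function symbols, with constants as nullary function symbols. Each argument place has a single sort. The mixed places of \cite{LAR} are covered by reading a symbol as a family of symbols, one for each choice of sorts, and an equation between different sorts as $\bot$.

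\begin{defn}
The \textbf{\textit{language}} $\mathcal L$ is given by
\[\varphi::=r(t_1,\dots,t_n)\mid t_1=t_2\mid\neg\varphi\mid\varphi\wedge\varphi\mid K_t\varphi\mid\forall x\varphi,\]
where $t$ is an agent term. The variables of $t$ are free in $K_t\varphi$. Substitution $\varphi(t/x)$ renames bound variables when necessary.
\end{defn}

\begin{defn}
A \textbf{\textit{frame}} $(D,W,R)$ consists of a disjoint union $D$ of non-empty sets of agents and objects, a non-empty set $W$ of worlds, and a relation $R_a\subseteq W\times W$ for each agent $a$. A \textbf{\textit{model}} $M$ adds, for each world, an interpretation of the signature over $D$ by relations and total functions.
\end{defn}

A valuation $v$ assigns elements of $D$ to variables, independently of worlds. Terms and atoms are evaluated at the current world, and quantifiers range over their sort. We have $M,w\vDash_vK_t\varphi$ iff $M,w'\vDash_v\varphi$ for all $w'\in R_a(w)$, where $a$ is the value of $t$ at $w$. For a frame class $\boldsymbol X$, $\Log(\boldsymbol X)$ is the set of formulas true at all worlds, under all valuations, in all models on frames of $\boldsymbol X$.

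\section{Axiomatic Systems and Metatheory}\label{sec:meta}

\subsection{Normal Term-Modal Logic}

Table~\ref{tab} lists the base system. It is that of \cite{LAR}, except that Ex is extended from constants to all terms and that At and Ix are added.

\begin{table}[h]
\centering\small
\begin{tabular}{ll@{\qquad}ll}
\hline
&propositional tautologies&K&$K_t(\varphi\to\psi)\to(K_t\varphi\to K_t\psi)$\\
UE&$\forall x\varphi\to\varphi(y/x)$&BF&$\forall xK_t\varphi\to K_t\forall x\varphi$, $x$ not in $t$\\
Id&$t=t$&KNI&$x\ne y\to K_t(x\ne y)$\\
PS&$x=y\to(\varphi(x/z)\to\varphi(y/z))$&MP&from $\varphi$ and $\varphi\to\psi$, infer $\psi$\\
Ex&$\exists x(x=t)$, $x$ not in $t$&KG&from $\varphi$, infer $K_t\varphi$\\
At&$x=t\to(\varphi(x/z)\leftrightarrow\varphi(t/z))$, $\varphi$ atomic&UG&from $\varphi\to\psi$, infer $\varphi\to\forall x\psi$,\\
Ix&$x=t\to(K_x\varphi\leftrightarrow K_t\varphi)$&&\quad$x$ not free in $\varphi$\\
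\hline
\end{tabular}
\caption{The system $\Kp$. Here $x,y,z$ are variables and $t$ is any term of the appropriate sort.}\label{tab}
\end{table}

\begin{defn}
A \textbf{\textit{normal logic}} is a set $\Lambda\subseteq\mathcal L$ that contains the axioms and is closed under the rules of Table~\ref{tab}. The least one is $\Kp$. A set is $\Lambda$-consistent if $\Lambda$ refutes no finite conjunction of its members. $\Lambda$ is \textbf{\textit{strongly complete}} for a class of models or frames if every $\Lambda$-consistent set is satisfiable in that class.
\end{defn}

With this notion of normality, the theorem stated in \cite{LAR} holds.

\begin{prop}\label{prop:can}
Every normal logic is strongly complete for the class of its canonical models.
\end{prop}

\subsection{Elementary Class Theorem and Completeness}

\subsubsection{Frame Theories}

The \emph{frame language} is a first-order language with equality and three sorts: agents, objects and worlds. Its agent and object variables are those of $\mathcal L$, and are called \emph{individual variables}. Its world variables $u,u',\dots$ are called \emph{nodes}. It has a relation symbol $R(x,u,u')$ and at most countably many auxiliary relation symbols.

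\begin{defn}
A \textbf{\textit{frame theory}} is a set $T$ of sentences $\forall\bar\xi\,\exists\bar\eta\,\theta$ of the frame language, with $\theta$ quantifier-free, that includes the axioms saying that equality is a congruence. $\Fr(T)$ is the class of frames that can be expanded to models of $T$.
\end{defn}

Every class defined by a set of first-order sentences has the form $\Fr(T)$. As usual, one introduces a symbol $P_\theta$ for each subformula $\theta$ and writes down its defining clause. For instance, $\exists\eta\,\theta$ contributes $\forall\bar\xi\forall\eta(P_\theta\to P_{\exists\eta\theta})$ and $\forall\bar\xi\exists\eta(P_{\exists\eta\theta}\to P_\theta)$.

\subsubsection{Script Axioms}

Fix a node $o$. An \emph{item} is an atom of the frame language, or an expression $u:\varphi$ with $u$ a node and $\varphi\in\mathcal L$. An equation $x=y$ between individual variables is identified with the item $o:(x=y)$.

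\begin{defn}
A \textbf{\textit{script}} for $T$ is a finite sequence of steps. Each step has a \emph{condition}, which is a Boolean combination of items, and may \emph{introduce} variables. There are four kinds.
\begin{enumerate}
\item A \emph{query} has condition $\iota\vee\neg\iota$ for an item $\iota$, and introduces nothing.
\item A \emph{witness step} has condition $u:(\exists x\varphi\to\varphi)$, and introduces $x$.
\item A \emph{modal step} has condition $(u:\hK_x\varphi)\to\big(R(x,u,u')\wedge(u':\varphi)\big)$ with $u'$ distinct from $u$, and introduces $u'$.
\item A \emph{frame step} has as condition the matrix of a sentence of $T$, with any variables $\bar\xi$ in the universal places and distinct variables $\bar\eta$, not among $\bar\xi$, in the existential places. It introduces $\bar\eta$.
\end{enumerate}
A variable introduced by a step must differ from $o$ and must not appear in any earlier step.
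\end{defn}

\begin{defn}
A \textbf{\textit{diagram}} $d$ of a script $s$ is a truth assignment to the items of $s$ that makes all conditions true. Let $\chi^0_u(d)$ be the conjunction of the formulas $\varphi$ with $u:\varphi$ true and the formulas $\neg\varphi$ with $u:\varphi$ false. Put
\[\chi^{j+1}_u(d)=\chi^0_u(d)\ \wedge\bigwedge_{R(x,u,u')\text{ true}}\hK_x\chi^j_{u'}(d)\ \wedge\bigwedge_{u=u'\text{ true}}\chi^j_{u'}(d).\]
If $s$ has $n$ steps and introduces the individual variables $\bar x$, its \textbf{\textit{script axiom}} is
\[\Ax(s)=\exists\bar x\bigvee_{d\text{ a diagram of }s}\chi^n_o(d).\]
$\Kp_T$ is the least normal logic containing the script axioms for $T$.
\end{defn}

The formula $\Ax(s)$ is computed from $s$ by a truth table. No validity or consistency test is involved.

\begin{example}
For the running example, take modal steps for $o:\hK_xp$ and $o:\hK_xq$, introducing $u$ and $u'$. Then take the frame step for convergence at $(x,o,u,u')$, introducing $u''$, and the witness step $u'':\psi$ with $\psi=(\exists z\,\mathsf C(z)\to\mathsf C(z))$. A diagram that makes both items at $o$ true must make all items true. So the script axiom implies
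\[\hK_xp\wedge\hK_xq\to\exists z\big(\hK_x(p\wedge\hK_x\psi)\wedge\hK_x(q\wedge\hK_x\psi)\big),\]
and (\ref{eq:ex}) follows in $\Kp$.
\end{example}

\begin{thm}[Elementary Class Theorem]\label{thm:main}
For every signature and every frame theory $T$, the logic $\Kp_T$ is sound and strongly complete for $\Fr(T)$.
\end{thm}

The class need not be modally definable, and it need not treat agents alike. For example, $T$ may say that exactly two agents have equivalence relations and that some agent's relation is the intersection of all the others.

\subsection{When Characterizing Formulas Suffice}

In this subsection the signature has infinitely many relation symbols of each type.

A \emph{schema} is a formula without constants or function symbols. Axioms of quantified modal logic are often written with a block $\forall z_1\dots\forall z_n$ of unspecified length. To make the lower bounds stronger, we count such a family as a single schema.

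\begin{defn}
A \textbf{\textit{block instance}} of a schema is obtained as follows. Fix a non-empty finite list of sorts. Replace each object variable by its own list of variables of those sorts, reading quantifiers and equations componentwise. Then substitute formulas of $\mathcal L$ uniformly for the relation symbols. These formulas may have further free variables, called parameters, which must not become bound.

For a set $\Sigma$ of schemata, $\Kp+\Sigma$ is the least normal logic containing their block instances. A logic is \textbf{\textit{finitely axiomatizable}} if it equals $\Kp+\Sigma$ for a finite $\Sigma$.
\end{defn}

Ordinary substitution instances are the case in which each list is one object variable. For the classes below, which do not constrain objects, block instances of valid schemata are valid. So the lower bounds also exclude finite axiomatizations in the usual sense.

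For a word $\alpha=x_1\dots x_n$ of agent variables, write $K_\alpha$ for $K_{x_1}\dots K_{x_n}$, and likewise $\hK_\alpha$. Given values for the variables, $R_\alpha$ is the corresponding composite relation. For the empty word $\epsilon$ it is the identity.

\begin{defn}
The \textbf{\textit{Geach schema}} $(\alpha,\beta,\gamma,\delta)$ is $\hK_\alpha K_\beta p\to K_\gamma\hK_\delta p$. It is \textbf{\textit{tame}} if
\[|\beta|+|\delta|\le1,\qquad\text{or}\qquad\alpha=\epsilon\text{ and }\beta=\gamma\delta,\qquad\text{or}\qquad\gamma=\epsilon\text{ and }\delta=\alpha\beta.\]
\end{defn}

As in propositional modal logic, a Geach schema $\sigma$ characterizes the class $\boldsymbol F_\sigma$ of frames in which, for all values of the agent variables,
\begin{equation}\label{eq:geach}
wR_\alpha w_1\text{ and }wR_\gamma w_2\quad\text{imply}\quad w_1R_\beta w_3\text{ and }w_2R_\delta w_3\text{ for some }w_3.
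\end{equation}
Exchanging $(\alpha,\beta)$ with $(\gamma,\delta)$ changes neither the class nor, by contraposition, the logic.

\begin{thm}[Dichotomy]\label{thm:geach}\leavevmode
\begin{enumerate}
\item For any set $\Sigma$ of tame Geach schemata, $\Kp+\Sigma$ is sound and strongly complete for $\bigcap_{\sigma\in\Sigma}\boldsymbol F_\sigma$.
\item If a Geach schema $\sigma$ is not tame, then $\Log(\boldsymbol F_\sigma)$ is not finitely axiomatizable. In particular, $\Kp+\{\sigma\}$ is incomplete for $\boldsymbol F_\sigma$.
\end{enumerate}
\end{thm}

The schemata T, D, B, 4 and 5 are tame. Density $K_xK_xp\to K_xp$, convergence $\hK_xK_xp\to K_x\hK_xp$ and commutation $K_xK_yp\to K_yK_xp$ are not.

\begin{thm}\label{thm:s42}
The logic of the frames in which every $R_a$ is reflexive, transitive and convergent is not finitely axiomatizable.
\end{thm}

\begin{cor}\label{cor:qml}
Theorems~\ref{thm:geach}(2) and~\ref{thm:s42} also hold in ordinary quantified modal logic with one operator and constant domains, with or without equality. In particular, no finite set of schemata added to quantified $\mathsf{S4.2}$ with the Barcan Formula axiomatizes the logic of its frames.
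\end{cor}

\subsection{Dynamic Term-Modal Logic}

An action model $A$ has a finite set of events $e$, sentences $\mathsf{pre}(e)$, and edge-conditions $Q(e,e')$ with one free agent variable $x^\star$ \cite{LAR}. We take $\mathsf{post}(e)$ to be a finite partial map from ground atoms, other than equations, to sentences.

The worlds of $M\otimes A$ are the pairs $(w,e)$ with $\mathsf{pre}(e)$ true at $w$. Put $(w,e)R_a(w',e')$ iff $wR_aw'$ and $Q(e,e')$ holds of $a$ at $w$. Functions are unchanged. A relation first gains the tuples named at $w$ by atoms with a true postcondition, and then loses those named by atoms with a false one. The formula $[A,e]\varphi$ holds at $w$ iff $\mathsf{pre}(e)$ fails there or $\varphi$ holds at $(w,e)$.

For static $\varphi$, and $A$ with static conditions, define $\varphi^e$ as follows. The operation fixes equations and commutes with $\neg$, $\wedge$ and $\forall$. With $r(\bar t')$ ranging over the domain of $\mathsf{post}(e)$ and $y$ fresh,
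\begin{align*}
r(\bar t)^e&=\Big(r(\bar t)\vee\bigvee_{\bar t'}\bar t=\bar t'\Big)\wedge\bigwedge_{\bar t'}\big(\bar t=\bar t'\to\mathsf{post}(e)(r(\bar t'))\big),\\
(K_t\varphi)^e&=\bigwedge_{e'}\forall y\big(y=t\wedge Q(e,e')(y/x^\star)\to K_y(\mathsf{pre}(e')\to\varphi^{e'})\big).
\end{align*}
Let $\tau$ replace each $[A,e]\varphi$ by $\mathsf{pre}(e)\to\varphi^e$, innermost first, including occurrences inside action models.

\begin{cor}\label{cor:dyn}
Add to $\Kp_T$ the tautologies and the equivalences $\varphi\leftrightarrow\tau(\varphi)$ of the dynamic language, and close under MP. The result is sound and strongly complete for $\Fr(T)$, whether or not updates preserve this class.
\end{cor}

\section{Related Work}\label{sec:rel}

\subsection{Term-Modal Logic}

The language, frames and canonical models are those of \cite{LAR}. Sawasaki \cite{Saw} proves incompleteness for the base system of that paper and several of its extensions. The repair uses familiar principles. At is a case of the restricted substitution axiom of Fagin et al.\ \cite{FHMV}, and principles like At and Ix occur in the quantifier-free system of Wang and Seligman \cite{WS}. Proposition~\ref{prop:can} is proved by the standard method for systems with the Barcan Formula \cite{HC}. Corollary~\ref{cor:dyn} is a routine reduction argument in the style of \cite{BMS,LAR}. Orlandelli and Corsi \cite{OC} give labelled calculi for several term-modal logics. Items resemble labelled formulas, but here no labels occur in derivations.

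\subsection{Quantified Modal Logic}

The closest general completeness result is that of Tanaka and Ono \cite{TO}, for constant-domain logics of universally definable frame classes. Theorem~\ref{thm:geach}(1) is a term-modal version of standard results of this kind. Lyon and Orlandelli \cite{LO} give nested calculi for generalized path conditions, which are among the tame cases.

The incompleteness of $\mathsf{S4.2}$ with the Barcan Formula is due to Shehtman and Skvortsov \cite{SS}; see also Cresswell \cite{Cre95}. Gasquet \cite{Gas} proves incompleteness for density over $\mathsf{KD}$. Completions of particular incomplete logics are studied in \cite{Cre01,She}. To the best of our knowledge, neither an explicit Hilbert axiomatization of the constant-domain logic of $\mathsf{S4.2}$ frames, nor the impossibility of a finite one, was known.

\subsection{Elementary Classes and Lower Bounds}

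It is well known that the quantified modal logic of a class defined by a first-order sentence is recursively enumerable \cite{RS}. What Theorem~\ref{thm:main} adds is the form of the axioms. Its closest antecedent is Hodkinson's axiomatization of the \emph{propositional} modal logics of elementary classes \cite{Hod}. The idea of letting axioms describe finite stages of a model construction comes from there and from Hirsch and Hodkinson \cite{HH}. Script axioms add individual witnesses shared between worlds.

Kikot \cite{Kik} proves a propositional dichotomy in which cycles in a frame condition cause non-finite axiomatizability. The logics in Theorem~\ref{thm:geach}(2) have a single axiom at the propositional level, so the obstruction here comes from the quantifiers. Our countermodels borrow the idea of pointer chasing from communication complexity \cite{NW}, though no result from that area is used.

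\section{Final Remarks}\label{sec:fin}

Two questions are left open.
\begin{enumerate}
\item \emph{Beyond single Geach schemata.} Theorem~\ref{thm:geach}(2) treats one schema at a time. If a set of Sahlqvist schemata is incomplete over $\Kp$, can the logic of its frames ever be finitely axiomatizable?
\item \emph{Smaller axiom sets.} Is there a simple family of scripts, one for each length, that suffices for the frames of $\mathsf{S4.2}$?
\end{enumerate}
In summary, the paper contributes a strongly complete axiom system for every first-order definable class of term-modal frames, and a proof that finitely many schemata cannot do the same for $\mathsf{S4.2}$ or for any Geach condition that is not tame.

\appendix
\section{Proof Appendix}\label{app}

\subsection{Normal Term-Modal Logic}

The axioms of Table~\ref{tab} are valid. For At and Ix, note that $t$ is evaluated only at the current world. The rules preserve truth \emph{throughout} a model, that is, at all worlds under all valuations. So the formulas true throughout a model form a normal logic.

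Fix a normal logic $\Lambda$. By UE and UG, it is closed under renaming bound variables and substituting variables for free ones. After an injective renaming, we may therefore assume that a given consistent set omits infinitely many variables of each sort. Also, Id, KG and PS give $x=y\to K_t(x=y)$, which we call KI.

An \emph{mcs} is a maximal $\Lambda$-consistent set. It is \emph{witnessed} if, with each $\exists x\varphi$, it contains $\varphi(y/x)$ for some variable $y$. By Id and PS, the equations between variables in an mcs form an equivalence relation. Write $[x]$ for its classes.

\begin{lem}[Truth]\label{lem:truth}
Let $(\Gamma_w)_{w\in W}$ be witnessed mcs's containing the same equations between variables. Let $D$ be the set of classes $[x]$, and let $(D,W,R)$ be a frame such that
\begin{equation}\label{eq:coh}
K_x\varphi\in\Gamma_w\quad\text{iff}\quad\varphi\in\Gamma_{w'}\text{ for all }w'\in R_{[x]}(w).
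\end{equation}
Put $v(x)=[x]$. Then there is a model $M$ on this frame with $M,w\vDash_v\varphi$ iff $\varphi\in\Gamma_w$.
\end{lem}

\begin{proof}
For each term $t$, Ex gives a variable $y$ with $(y=t)\in\Gamma_w$, and $[y]$ is unique by At. At $w$, let $r$ hold of $[\bar x]$ iff $r(\bar x)\in\Gamma_w$, and let $f$ map $[\bar x]$ to $[y]$ iff $(y=f(\bar x))\in\Gamma_w$. By PS, this does not depend on representatives.

If $(y=t)\in\Gamma_w$, then $t$ has value $[y]$ at $w$. This is clear for variables. For $t=f(t_1,\dots,t_n)$, choose $y_i$ with $(y_i=t_i)\in\Gamma_w$. Then $n$ uses of At give $(y=f(\bar y))\in\Gamma_w$, and induction applies.

Now use induction on the number of logical symbols in $\varphi$. By At, atoms reduce to atoms whose arguments are variables. The Boolean cases are immediate. The quantifier case follows from UE and witnesses, since every element is some $[y]$. For $K_t\psi$, choose $y$ with $(y=t)\in\Gamma_w$ and apply Ix and (\ref{eq:coh}).
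\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:can}]
Extend a consistent set to a witnessed mcs $\Gamma^*$, using the omitted variables as witnesses. The worlds of the \emph{canonical model} of $\Gamma^*$ are the witnessed mcs's with the same equations between variables as $\Gamma^*$. Put $wR_{[x]}w'$ iff $\{\varphi:K_x\varphi\in w\}\subseteq w'$. This is well defined by PS. To apply Lemma~\ref{lem:truth}, it remains to find, when $\hK_x\varphi_0\in w$, an $R_{[x]}$-successor containing $\varphi_0$.

Enumerate the existential formulas as $\exists y_i\psi_i$. Suppose $\hK_x\varphi_i\in w$. For fresh $z$, first-order reasoning and BF give
\[\exists z\,\hK_x\big(\varphi_i\wedge(\exists y_i\psi_i\to\psi_i(z/y_i))\big)\in w.\]
Choose a witness $z_i$ and put $\varphi_{i+1}=\varphi_i\wedge(\exists y_i\psi_i\to\psi_i(z_i/y_i))$. Then $\hK_x\varphi_{i+1}\in w$. Hence $\{\varphi:K_x\varphi\in w\}\cup\{\varphi_i:i\ge0\}$ is consistent. Any mcs extending it is witnessed, and has the required equations by KI and KNI.
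\end{proof}

\subsection{The Elementary Class Theorem}

\subsubsection{Soundness}

Take a model whose frame has been expanded to a model of $T$, a world $w$, a valuation $v$ and a script $s$. Assign $w$ to $o$ and to all other nodes that $s$ does not introduce. Individual variables that are not introduced keep their values under $v$. Read $u:\varphi$ as saying that $\varphi$ holds at the world of $u$.

Go through the steps in order, choosing values for the introduced variables that make the current condition true. This is possible by the semantics of $\exists$ and $\hK_x$ and by the truth of $T$. No choice affects an earlier condition. The resulting truth values form a diagram $d$. By induction on $j$, each $\chi^j_u(d)$ holds at the world of $u$. The final valuation differs from $v$ only on introduced variables, so $\Ax(s)$ holds at $w$ under $v$.

\subsubsection{Completeness}

Let $\Gamma$ be $\Kp_T$-consistent and omit infinitely many variables of each sort. Build an infinite sequence of steps containing:
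\begin{itemize}
\item a query for every item;
\item for every node $u$ and formula $\exists y\varphi$, a witness step $u:(\exists x\,\varphi(x/y)\to\varphi(x/y))$;
\item a modal step for every $u$, $x$ and $\varphi$;
\item a frame step for every sentence of $T$ and every choice of $\bar\xi$.
\end{itemize}
There are countably many tasks and each step is finite. So the introduced variables can always be chosen fresh and outside $\Gamma$. The first $n$ steps form a script $s_n$.

\paragraph{Choosing a diagram.}
Call a diagram $d$ of $s_n$ \emph{good} if $\Gamma\cup\{\chi^n_o(d)\}$ is consistent. Each $s_n$ has a good diagram. Otherwise a finite conjunction from $\Gamma$ would provably imply $\neg\bigvee_d\chi^n_o(d)$. By UG it would imply $\neg\Ax(s_n)$, contradicting consistency.

By induction on $j$, $\chi^{j+1}_u(d)$ provably implies $\chi^j_u(d)$, which provably implies $\chi^j_u(d')$ for each restriction $d'$ of $d$. So good diagrams of $s_{n+1}$ restrict to good diagrams of $s_n$. By K\"onig's Lemma, there is a truth assignment to all items whose restriction $d_n$ to each $s_n$ is a good diagram. Fix it.

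\paragraph{The frame.}
By the frame steps for the equality axioms, the true equations form a congruence on the variables of the three sorts. Take the quotient, with relations given by the true atoms. The frame steps show that it is a model of $T$. Its reduct $(D,W,R)$ therefore lies in $\Fr(T)$.

\paragraph{The model.}
Put $\Gamma_u=\{\varphi:(u:\varphi)\text{ is true}\}$. Call $u$ \emph{reachable} if a chain of true atoms $R(x,u',u'')$ or $u'=u''$ leads from $o$ to $u$. For reachable $u$ and all large $n$, the formula $\chi^n_o(d_n)$ provably implies $\hK_{x_1}\dots\hK_{x_m}\chi^1_u(d_n)$, where the $x_i$ come from the $R$-atoms of the chain. Hence $\chi^1_u(d_n)$ is consistent for all large $n$. For reachable $u$, this gives the following.
\begin{enumerate}
\item The set $\Gamma_u\cup\{\neg\varphi:\varphi\notin\Gamma_u\}$ is consistent, so $\Gamma_u$ is an mcs. The witness steps make it witnessed.
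\item If $u=u'$ is true, then $\Gamma_u\cup\Gamma_{u'}$ is consistent, so $\Gamma_u=\Gamma_{u'}$.
\item If $R(x,u,u')$ is true and $K_x\varphi\in\Gamma_u$, then $\varphi\in\Gamma_{u'}$. Otherwise $\chi^1_u(d_n)$ would imply $K_x\varphi\wedge\hK_x\neg\varphi$ for large $n$.
\end{enumerate}
By 2, 3, KI and KNI, all these sets contain the same equations between variables as $\Gamma_o$. These are the equations that define $D$. If $K_x\varphi\notin\Gamma_u$, then the modal step for $u$, $x$ and $\neg\varphi$ supplies a successor $u'$ with $\varphi\notin\Gamma_{u'}$. With 3, this gives (\ref{eq:coh}).

Apply Lemma~\ref{lem:truth} to the classes of reachable nodes, and interpret the signature arbitrarily at other worlds. The reachable worlds are closed under successors, so the other worlds do not affect truth at them. Since every $d_n$ is good, $\Gamma\cup\Gamma_o$ is consistent, and so $\Gamma\subseteq\Gamma_o$. Thus $\Gamma$ is satisfied at the class of $o$. This proves Theorem~\ref{thm:main}.\qed

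\subsection{Tame Schemata}

\begin{proof}[Proof of Theorem~\ref{thm:geach}(1)]
Soundness follows from (\ref{eq:geach}). By Proposition~\ref{prop:can}, it suffices to verify (\ref{eq:geach}) in the canonical frames. Every agent there is named by a variable, and the logic contains the schema with any agent variables as indices. By symmetry, there are two cases.

Suppose $\delta=\epsilon$ and $|\beta|\le1$. Let $wR_\alpha w_1$ and $wR_\gamma w_2$. If $K_\beta\varphi\in w_1$, then $\hK_\alpha K_\beta\varphi\in w$, so $K_\gamma\varphi\in w$ and $\varphi\in w_2$. Hence $w_1R_\beta w_2$, by the definition of $R$ if $|\beta|=1$ and by maximality if $\beta=\epsilon$.

Suppose $\gamma=\epsilon$ and $\delta=\alpha\beta$. The instance with $\bot$ for $p$ yields $K_\alpha\hK_\beta\top$. So if $wR_\alpha w_1$, then $w_1R_\beta w_3$ for some $w_3$, and $wR_\delta w_3$.
\end{proof}

\subsection{Non-Finite Axiomatizability}

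Fix an odd number $k$. For each class in Theorems~\ref{thm:geach}(2) and~\ref{thm:s42}, we build a model that refutes a validity of the class, although scripts with at most $k$ steps cannot detect this.

\subsubsection{Keys and Locks}

Let $\Omega$ be a countably infinite set. A \emph{key} is an involution $g$ of $\Omega$ without fixed points. A \emph{lock} is a triple $\ell=(c,f,X)$, where $f$ is such an involution, $X$ contains exactly one point of each $f$-orbit, and $c\in X$. The permutations of $\Omega$ act transitively on keys, and on locks.

The \emph{trail} of $(g,\ell)$ is given by $c_0=c$, $c_i=g(c_{i-1})$ for odd $i$, and $c_i=f(c_{i-1})$ for even $i>0$. The \emph{sign} of the pair is positive if $c_k\in X$, and negative otherwise.

Let $S,B\subseteq\Omega$ be finite and disjoint. An \emph{$S$-move} applies a permutation fixing $S$ pointwise. A pair is \emph{settled} over $S$ if $c_0,\dots,c_k\in S$. It is \emph{$m$-open} over $S$ if $c_i\notin S$ for some $i\le m$. A key \emph{avoids} $B$ if $g(B)\cap(S\cup B)=\emptyset$. A lock avoids $B$ if $c\notin B$ and $f(B)\cap(S\cup B)=\emptyset$.

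\begin{lem}\label{lem:keys}\leavevmode
\begin{enumerate}
\item Independent $S$-moves of $g$ and $\ell$ preserve being $m$-open, being settled, and the sign of a settled pair.
\item Every key or lock can be $S$-moved so as to avoid $B$.
\item If $(g,\ell)$ is $m$-open over $S$ and one of $g,\ell$ avoids $B$, then the pair is $(m+1)$-open over $S\cup B$.
\item A pair that is $k$-open over $S$ can be given either sign by an $S$-move of $\ell$ alone, and also by one of $g$ alone.
\end{enumerate}
\end{lem}

\begin{proof}
1. Such moves preserve $X\cap S$, the initial part of the trail inside $S$, and the first index at which the trail leaves $S$.

2. For a lock, choose $|B|$ points outside $S\cup f(S)\cup\{c\}$, in distinct $f$-orbits. Map them onto $B$ by a permutation fixing $S$. Keys are treated in the same way.

3. Let $i\le m$ be least with $c_i\notin S$. We may assume $c_i\in B$. If $\ell$ avoids $B$, then $i$ is odd, since otherwise $c_i=c$ or $f(c_i)=c_{i-1}\in S$. So $c_{i+1}=f(c_i)\notin S\cup B$. If $g$ avoids $B$, then $i$ is even, since otherwise $g(c_i)=c_{i-1}\in S$. So $c_{i+1}=g(c_i)\notin S\cup B$.

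4. Let $i\le k$ be least with $c_i\notin S$. Extend $c_0,\dots,c_{i-1}$ to two sequences $(c'_j)_{j\le k}$ and $(c''_j)_{j\le k}$, in each case by distinct points outside $S$. Require $c'_j=g(c'_{j-1})$ for odd $j$. Require $c''_0=c$, and $c''_j=f(c''_{j-1})$ for even $j>0$. This is possible: the only new entry that may be forced is the $i$th, which is then $c_i$, and the others can be taken from unused orbits. Since $k$ is odd, $c''_k$ is subject to no equation, and we may choose it inside or outside $X$.

Let $\pi$ fix $S$ and send $c''_j$ to $c'_j$ for all $j\le k$. The trail of $(g,\pi\ell)$ begins with $c'_0,\dots,c'_k$, so this pair is positive iff $c''_k\in X$. The pair $(\pi^{-1}g,\ell)$ has the same sign.
\end{proof}

\subsubsection{Two Frames}

\paragraph{Frame I.}
Let $(\alpha,\beta,\gamma,\delta)$ not be tame, so $|\beta|+|\delta|\ge2$. By symmetry, assume $\beta\ne\epsilon$. Take the variables of the schema as the agents. We first build a directed multigraph $H$ with edges labelled by agents. A \emph{$(\beta',\delta')$-walk} follows edges labelled $\beta'$ forwards, and then follows a walk labelled $\delta'$ backwards.

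Start with the tree $H_0$ that has root $b_0$ and two separate branches, labelled $\alpha$ and $\gamma$ and ending in $b_1$ and $b_2$. An empty branch ends in $b_0$. A \emph{demand} is a tuple $(b,h\beta,h\delta,b')$, where $h$ maps agents to agents and some vertex has an $h\alpha$-walk to $b$ and an $h\gamma$-walk to $b'$. Identify $(b,\beta',\delta',b')$ with $(b',\delta',\beta',b)$. To \emph{serve} this demand, add a $(\beta',\delta')$-path from $b$ to $b'$ with new edges and new inner vertices.

First serve $(b_1,\beta,\delta,b_2)$, by a path $P_0$ with first inner vertex $b_*$. Then, in countably many stages, serve each other demand that ever arises exactly once. Let $H$ be the union.

\begin{lem}\label{lem:unique}
The only $(\beta,\delta)$-walk from $b_1$ to $b_2$ in $H$ is $P_0$.
\end{lem}

\begin{proof}
Such a walk can immediately retrace an edge only where it changes direction. Cancel retracings as long as possible. This leaves a $(\beta_0,\delta_0)$-walk without retracings, where $\beta=\beta_0\rho$ and $\delta=\delta_0\rho$ for some word $\rho$.

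Suppose this walk lies in the tree $H_0$. Then it goes backwards along the $\alpha$-branch and forwards along the $\gamma$-branch. Its forward steps precede its backward steps, so one branch is empty. If $\alpha=\epsilon$, then $\beta_0=\gamma$ and $\delta_0=\epsilon$, so $\beta=\gamma\delta$. If $\gamma=\epsilon$, then likewise $\delta=\alpha\beta$. Both cases are tame, a contradiction.

So let $P$ be the last added path of which the walk uses an edge. When $P$ was added, its inner vertices had degree two and differed from $b_1$ and $b_2$. Hence the walk traverses all of $P$. Since $P$ has $|\beta|+|\delta|$ edges, nothing was cancelled and the walk is $P$, in one direction or the other. Thus $P$ serves $(b_1,\beta,\delta,b_2)$, and $P=P_0$. Traversing it in reverse would require $b_1=b_2$ and $\beta=\delta$. Then $\alpha=\gamma=\epsilon$, and the schema would be tame.
\end{proof}

The objects of Frame I are the points of $\Omega$. Its worlds are the pairs $(b_*,\ell)$ with $\ell$ a lock, and $(b,g)$ with $b\ne b_*$ a vertex and $g$ a key. An $a$-labelled edge of $H$ puts a pair of worlds over its endpoints into $R_a$, subject to these requirements:
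\begin{itemize}
\item over the first edge of $P_0$, the key and the lock form a positive pair;
\item over the second edge of $P_0$, they form a negative pair;
\item over the other edges of $P_0$ and the edges of $H_0$, the two keys are equal;
\item over all remaining edges, there is no requirement.
\end{itemize}
Here $T$ consists of the equality axioms and (\ref{eq:geach}). The latter is written with the nodes of the two given walks universally quantified, and the inner nodes of the $(\beta,\delta)$-walk existentially quantified.

\paragraph{Frame II.}
There is one agent $x$, and we put $\alpha=\beta=\gamma=\delta=x$. The objects form a disjoint union of countably infinite \emph{levels} $\Omega_0,\Omega_1,\dots$. For each sequence $g=(g_j)_{j\ge0}$ of keys on the levels, there are worlds $(b_0,g)$, $(b_1,g)$ and $(b_2,g)$. For each $i\in\mathbb N$ and each sequence of locks on the levels $j\ge i$, there is a world $(i,(\ell_j)_{j\ge i})$. Every world sees itself, and in addition:
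\begin{itemize}
\item $(b_0,g)$ sees $(b_1,g)$, $(b_2,g)$ and all worlds with locks;
\item $(b_1,g)$ sees $(i,(\ell_j)_{j\ge i})$ iff all pairs $(g_j,\ell_j)$ with $j\ge i$ are positive;
\item $(b_2,g)$ sees it iff all these pairs are negative;
\item $(i,(\ell_j)_{j\ge i})$ sees its tails $(i',(\ell_j)_{j\ge i'})$ for $i'\ge i$.
\end{itemize}
This relation is reflexive and transitive. Here $T$ consists of the equality axioms, reflexivity, transitivity and convergence.

\paragraph{Common features.}
Regard Frame I as having one level. Call the first coordinate of a world its \emph{shape} and the rest its \emph{data}. A world has at most one datum per level, and never has both keys and locks. When two shapes permit an edge, the edge requires either equalities of data, or signs of pairs, or nothing.

Let $\Pi$ be the group of all permutations of the objects that preserve each level. It acts on the frame by automorphisms, fixing agents and shapes. Let $\Pi_S$ be the pointwise stabilizer of a finite set $S$ of objects. Independent $S$-moves of the data of one world amount to applying one element of $\Pi_S$ to that world. Lemma~\ref{lem:keys} will be used level by level.

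\subsubsection{A Refuted Validity}

Write $\beta=y\beta'$. For $\alpha=x_1\dots x_n$, take nullary symbols $p_i$ and put
\[\langle\alpha\rangle\psi=\hK_{x_1}(p_1\wedge\dots\hK_{x_n}(p_n\wedge\psi)\dots).\]
Define $\langle\gamma\rangle$ in the same way with symbols $q_i$, and let $[\alpha]$ and $[\gamma]$ be the duals. For object variables $\bar z=z_0,\dots,z_k$, put
\[\mathrm{Key}(\bar z)=\bigwedge_{i\text{ odd}}\mathsf G(z_{i-1},z_i),\qquad\mathrm{Lock}(\bar z)=\mathsf C(z_0)\wedge\bigwedge_{i>0\text{ even}}\mathsf F(z_{i-1},z_i).\]
Let $\Theta_k$ be
\begin{align*}
&\langle\alpha\rangle\top\wedge\langle\gamma\rangle\top\wedge\forall z\exists z'\mathsf G(z,z')\wedge[\alpha]K_y\big(\exists z\,\mathsf C(z)\wedge\forall z\exists z'\mathsf F(z,z')\big)\\
&\wedge\ \forall\bar z\Big(\mathrm{Key}(\bar z)\to[\gamma]K_\delta\mathsf Y(\bar z)\wedge[\alpha]K_y\big(\mathrm{Lock}(\bar z)\to K_{\beta'}\neg\mathsf Y(\bar z)\big)\Big).
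\end{align*}

Define a model $M_k$ on either frame as follows.
\begin{itemize}
\item At a world with keys, $\mathsf G$ is the union of their graphs, and $\mathsf C$ and $\mathsf F$ hold of all arguments.
\item At a world whose lock of lowest level is $(c,f,X)$, $\mathsf G$ is empty and $\mathsf C=\{c\}$. Here $\mathsf F$ is the graph of $f$, extended by the identity on other levels.
\item In Frame I, $p_i$ and $q_i$ hold exactly over the $i$th vertex after $b_0$ on their branch. In Frame II, $p_1$ and $q_1$ hold exactly at shapes $b_1$ and $b_2$ respectively.
\item $\mathsf Y(\bar c)$ holds at $w$ iff $w$ is an $R_\delta$-successor of a world of shape $b_2$ at which $\mathrm{Key}(\bar c)$ holds.
\end{itemize}
Other relations are empty. Function symbols take a fixed agent or a fixed object $c^\circ$ as their only value. Then $\Pi_{\{c^\circ\}}$ acts on $M_k$ by automorphisms.

\begin{lem}\label{lem:theta}
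The formula $\neg\Theta_k$ is valid on frames satisfying (\ref{eq:geach}). But $\Theta_k$ holds at each world $(b_0,g)$ of $M_k$, when each agent variable of the schema denotes itself.
\end{lem}

\begin{proof}
Suppose $\Theta_k$ holds at $w$ on a frame satisfying (\ref{eq:geach}). Take the endpoints $w_1,w_2$ of walks witnessing the first two conjuncts. Take $w_*$ and $w_3$ with $w_1R_yw_*R_{\beta'}w_3$ and $w_2R_\delta w_3$. By the next two conjuncts, we can successively choose $c_0,\dots,c_k$ with $\mathrm{Key}(\bar c)$ true at $w$ and $\mathrm{Lock}(\bar c)$ true at $w_*$. The last conjunct makes $\mathsf Y(\bar c)$ both true and false at $w_3$.

In $M_k$, the operators $[\alpha]$ and $[\gamma]$ lead from $(b_0,g)$ exactly to $(b_1,g)$ and $(b_2,g)$. All parts of $\Theta_k$ are then immediate, except the one with $\neg\mathsf Y$. Suppose that part fails. Then there are $\bar c$, $g'$, $w_*$ and $w_3$ with
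\[(b_1,g)\,R_y\,w_*\,R_{\beta'}\,w_3\qquad\text{and}\qquad(b_2,g')\,R_\delta\,w_3,\]
such that $\mathrm{Key}(\bar c)$ holds for both $g$ and $g'$, and $\mathrm{Lock}(\bar c)$ holds at $w_*$.

Now $w_*$ has locks, and its lowest lock is positive with $g$ and negative with $g'$ on that level. In Frame I this holds because the walk lies over $P_0$, by Lemma~\ref{lem:unique}. In Frame II it holds because $w_*=w_3$ is seen by both $(b_1,g)$ and $(b_2,g')$. But both trails begin with $\bar c$, so the two signs agree, a contradiction.
\end{proof}

\subsubsection{Short Scripts}

\begin{lem}\label{lem:short}
Let $M'$ be a model, in a signature without constants or function symbols, with the worlds, agents and accessibility relations of Frame I or II. Let its objects be all tuples of individuals of that frame with a fixed list of sorts. Suppose its interpretation is invariant under $\Pi_{S_0}$ for some finite $S_0$. Then $\Ax(s)$ is true throughout $M'$ for every script $s$ for $T$ with at most $k$ steps.
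\end{lem}

\begin{proof}
For finite $S\supseteq S_0$, invariance gives:
\begin{quote}
$(*)$\quad If all object entries of the values of the free variables of $\varphi$ lie in $S$, then applying an element of $\Pi_S$ to a world does not change the truth value of $\varphi$.
\end{quote}
Put $wR^S_aw'$ iff $wR_a\pi w'$ for some $\pi\in\Pi_S$. In Frame II, $R^S$ is reflexive and transitive, because $\Pi_S$ is a group of automorphisms.

Fix a world $w$ and a valuation. We imitate the soundness proof, aiming to satisfy all conditions of $s$ with $R$ read as $R^S$ for the final value of a growing set $S$.

\emph{State of the construction.} The set $S$ is finite. It contains $S_0$ and the object entries of the values assigned so far. Each node treated so far has a fixed shape. Its data are stored in \emph{slots}, one for each level at which it has data, and nodes may share slots. The contents of slots change only by $S$-moves, for the current $S$. By $(*)$, items $u:\varphi$ of earlier steps therefore keep their truth values.

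We also keep a list of \emph{promised} edges between nodes. After $m$ steps, each promised edge satisfies this invariant:
\begin{quote}
The shapes permit the edge. Data that it requires to be equal are in the same slot. Each pair whose sign it prescribes is either settled over $S$ with that sign, or $m$-open over $S$.
\end{quote}
Initially, the individual variables of $s$ that are not introduced have their given values. The node $o$ and all other nodes that are not introduced have the world $w$, in separate slots. Nothing is promised.

To \emph{add $B$ while protecting} some nodes means to $S$-move every slot not belonging to them so that it avoids $B$, and then to replace $S$ by $S\cup B$. By Lemma~\ref{lem:keys}(1)--(3), this preserves the invariant, with $m+1$ for $m$, for every prescribed pair that has an unprotected slot.

\emph{Queries and universal frame steps.} Do nothing. Queries and equality axioms will hold at the end in any case. So will reflexivity and transitivity in Frame II.

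\emph{Witness steps.} Choose a value for $x$ that satisfies $\exists x\varphi\to\varphi$ at the current world of $u$. Let $B$ consist of its object entries outside $S$. Add $B$ while protecting $u$. Since $u$ does not have both keys and locks, every prescribed pair has an unprotected slot.

\emph{Modal steps.} If $\hK_x\varphi$ is false at $u$, give $u'$ any world, in new slots. Otherwise give $u'$ an actual successor satisfying $\varphi$, and promise this edge. Let $u'$ share with $u$ the slots that the edge requires to be equal, and let its other slots be new.

If the edge prescribes signs, then all slots of $u'$ are new. Consider its prescribed pairs on the finitely many levels that meet $S$. Let $B$ consist of their trail points $c_0,\dots,c_k$ outside $S$. Add $B$ while protecting $u$ and $u'$. These pairs become settled with the correct signs, and the edge's pairs on other levels are $0$-open. An earlier prescribed pair uses no slot of $u'$ and at most one of $u$, so it has an unprotected slot.

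\emph{Steps for (\ref{eq:geach}) in Frame I.} Suppose the shapes in the premise do not form the required walks in $H$. Then the premise is false for every $R^S$, and we give the new nodes arbitrary worlds in new slots. Otherwise $H$ has a path serving the resulting demand. Give the new nodes its inner vertices as shapes, and promise its edges.

If the path is not $P_0$, its edges require nothing, and we use new slots. If it is $P_0$, in either direction, give the node of shape $b_*$ a new slot holding a lock with $c\notin S$. Let the other new nodes share the key slot of the node at the $b_2$-end of $P_0$. Both prescribed pairs are then $0$-open.

\emph{Convergence steps in Frame II.} Choose $N$ above all integer shapes in use and all levels meeting $S$. On each level $j\ge N$, merge all lock slots into one, creating a slot if there is none. This changes contents only by $S$-moves, since $S$ misses these levels and the action on locks is transitive. All pairs on these levels are $0$-open. Give the new node shape $N$ and the merged slots. An edge from any earlier node to the new one satisfies the invariant. Promise the two edges in the conclusion of the condition.

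\emph{End of the construction.} Every prescribed pair is now correctly settled or $k$-open. Applying Lemma~\ref{lem:keys}(4) to the data of the target, level by level, shows that every promised edge lies in $R^S$. So all conditions hold when $R$ is read as $R^S$, equality as identity, and $u:\varphi$ as truth at the final world of $u$. Let $d$ be the resulting diagram.

By induction on $j$, $\chi^j_u(d)$ holds at the world of $u$. Indeed, if $R(x,u,u')$ is true, then some $\Pi_S$-image of the world of $u'$ is an actual successor of the world of $u$. By $(*)$, it satisfies $\chi^j_{u'}(d)$. Hence $\Ax(s)$ holds at the final world of $o$. That world is the image of $w$ under a permutation fixing the initial $S$, and no free variable of $\Ax(s)$ is introduced by $s$. By $(*)$, $\Ax(s)$ holds at $w$.
\end{proof}

\subsubsection{Conclusion of the Proofs}

\begin{proof}[Proof of Theorems~\ref{thm:geach}(2) and~\ref{thm:s42}]
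Let $\Sigma$ be a finite set of schemata valid on $\Fr(T)$. Apply Theorem~\ref{thm:main} to the relational part of the signature. It shows that the members of $\Sigma$ are derivable over $\Kp$ from finitely many script axioms in that signature. Choose an odd $k$ bounding the lengths of these scripts.

Take a block instance of some $\sigma\in\Sigma$, and values in $M_k$ for its parameters. Form a model $M'$ whose objects are the tuples of the chosen sorts. Interpret each relation symbol of $\sigma$ by the relation that its substituted formula defines in $M_k$, and let the others be empty. This interpretation is invariant under $\Pi_{S_0}$, where $S_0$ consists of $c^\circ$ and the values of the object parameters. By Lemma~\ref{lem:short}, the chosen script axioms are true throughout $M'$. Hence so is $\sigma$. This says that the block instance holds in $M_k$ for the given parameter values.

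Thus $\Kp+\Sigma$ is true throughout $M_k$. By Lemma~\ref{lem:theta}, it omits $\neg\Theta_k\in\Log(\Fr(T))$. Any axiomatization of $\Log(\Fr(T))$ consists of valid schemata, so no finite one exists.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qml}]
Read $\Box$ as $K_x$ for a fixed $x$. Valid schemata of the ordinary language become valid term-modal schemata, so the preceding proof applies to any finite set of them. The model $M_k$ has one agent and is an ordinary constant-domain model. The formula $\Theta_k$ belongs to the ordinary language without equality.
\end{proof}

\subsection{Dynamic Term-Modal Logic}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
Let $\varphi$ and the conditions of $A$ be static, and let $\mathsf{pre}(e)$ hold at $w$. By induction on $\varphi$, it holds at $(w,e)$ iff $\varphi^e$ holds at $w$. The atomic clause describes the updated relation, as terms keep their values. In the modal clause, $y$ names the value of $t$ at $w$, and the conjuncts range over exactly the successors $(w',e')$ for that agent. The other cases are immediate, since the domain is unchanged.

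So $\varphi\leftrightarrow\tau(\varphi)$ holds in all models, which gives soundness. If $\Gamma$ is consistent in the dynamic system, then $\tau(\Gamma)$ is $\Kp_T$-consistent. By Theorem~\ref{thm:main} it is satisfiable on $\Fr(T)$, and hence so is $\Gamma$.
\end{proof}

\end{document}
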